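\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\dG}{\partial_\infty\Gamma}
\newcommand{\im}{\operatorname{Im}}

\title[Compactifying Anosov locally symmetric spaces]{A short proof of the compactification theorem for Anosov locally symmetric spaces}
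\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Riemannian locally symmetric space of any Anosov representation is the interior of a compact orbifold with corners, modeled on the maximal Satake compactification.
The domain of discontinuity is defined by a condition on the images of symmetric matrices.
Properness and cocompactness both follow from one convergence property, with no expansion estimate and no homology.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=G/K$ be a Riemannian symmetric space of noncompact type.
In real rank one, the quotient of $X$ by a convex cocompact group is compactified by deleting the limit set from the visual compactification of $X$ and dividing what remains by the group.
In higher rank, the place of convex cocompact groups is taken by Anosov representations \cite{Lab,GW}.
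Compactifications of the corresponding quotients were obtained by Guichard, Kassel, and Wienhard \cite{GKW} and by Kapovich and Leeb \cite{KL}.
The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}\label{thm:main}
Let $G$ be a noncompact real semisimple Lie group, with Riemannian symmetric space $X$, and let $P\subsetneq G$ be a parabolic subgroup.
If $\rho:\Gamma\to G$ is a $P$-Anosov representation of a word hyperbolic group, then $\rho(\Gamma)\backslash X$ is the interior of a compact orbifold with corners, locally modeled on the maximal Satake compactification of $X$.
\end{theorem}

\begin{corollary}\label{cor:tame}
If moreover $\Gamma$ is torsion-free, then $\rho(\Gamma)\backslash X$ is topologically tame: it is the interior of a compact topological manifold with boundary.
\end{corollary}

These statements contain Theorems 1.1, 1.2, and 1.4 of \cite{GKW}, where the model for general $P$ is only a generalized Satake compactification.
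As in \cite[\S\,2]{GKW}, the group $G$ may be disconnected but has a well-defined Cartan projection.
Should one drop this last convention, the conclusions of \cite[Th.\,1.1 \& 1.4]{GKW} still follow from our result: see Appendix~\ref{app}, which is not used elsewhere.

We work with Satake's own definition, in which a point of the compactification $\oX$ is a positive semidefinite matrix, up to scale, on a representation space $V$ of $G$.
We take the highest weight of $V$ to be generic.
Each point of $\dG$ determines a subspace of $V$, and we delete from $\oX$ the matrices whose image lies in one of these subspaces.
The proof then rests on two observations.
First, since $V$ is irreducible, a dynamical alternative which is easy on the flag variety automatically holds on all of $\oX$ (Lemma~\ref{lem:satake}), so that the boundary strata never have to be examined.
Second, this alternative, whose usual role is to give properness, also gives cocompactness: it suffices to maximize word length over a suitable finite set (Proposition~\ref{prop:criterion}).

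\begin{remarks}
\begin{enumerate}
\item The proof in \cite{GKW} reduces to orthogonal groups, establishes metric expansion estimates in Grassmannians, and applies a cocompactness criterion from \cite{KLP18}. It must then put corners on a generalized Satake compactification.
\item For connected $G$, Theorem~\ref{thm:main} as stated is due to Kapovich and Leeb \cite{KL}. They describe $\oX$ and its strata by Finsler horofunctions, extend thickenings to these strata, and prove cocompactness by a homological argument. Davalo and Riestenberg \cite{DR} use Dirichlet domains instead, for the smaller class of $\omega$-undistorted subgroups.
\item Several of our ingredients are borrowed. Both \cite{GKW} and \cite{KL} delete a set fibering over $\dG$ and test properness on sequences, following Frances \cite{Fra}; our set is a linear version of the Finsler thickening of \cite{KL}. The generic weight and Lemmas \ref{lem:half} and~\ref{lem:flag} translate into linear algebra the balanced metric thickenings of Kapovich, Leeb, and Porti \cite{KLP18} and their argument for properness on flag varieties. The use of limits of normalized matrices goes back to Furstenberg \cite{Fur}. What we contribute are the two observations above.
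\end{enumerate}
\end{remarks}

\subsection*{Organization of the paper}
Section~\ref{sec:background} fixes notation and states the standard facts on which we rely.
Section~\ref{sec:criterion} proves the criterion for properness and cocompactness.
Section~\ref{sec:compactify} verifies it on $\oX$, which yields Theorem~\ref{thm:main} and Corollary~\ref{cor:tame}.

\section{Background on Lie groups and Anosov representations}\label{sec:background}

\subsection{Roots and parabolic subgroups}

The group $G$ has finitely many components, and its identity component $G_0$ has finite center.
Fix a maximal compact subgroup $K$, the Cartan decomposition $\g=\mathfrak k\oplus\mathfrak p$, a maximal abelian subspace $\aaa\subset\mathfrak p$, and simple restricted roots $\Delta$, with closed chamber $\overline\aaa^+$.
Let $W=N_K(\aaa)/Z_K(\aaa)$.
Each $g\in G$ lies in $K\exp(\mu(g))K$ for some $\mu(g)\in\overline\aaa^+$.
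We follow \cite[\S\,2.2]{GKW} in taking the Cartan projection $\mu(g)$ to be unique. This means that $W$ is the Weyl group of the root system, or equivalently that
\begin{equation}\label{eq:inner}
G=G_0\,Z_K(\aaa).
\end{equation}

For $\theta\subset\Delta$, let $\uu_\theta$ (resp.\ $\uu_\theta^-$) be the sum of the root spaces of the positive (resp.\ negative) roots outside the span of $\Delta\smallsetminus\theta$, and let $P_\theta$ (resp.\ $P_\theta^-$) be its normalizer in $G$.
The minimal parabolic subgroup $B=P_\Delta$ satisfies $G=KB=G_0B$, and we have the Bruhat decomposition $G=\bigcup_{w\in W}BwB$.

Let $w_0$ be the longest element of $W$.
A $P_\theta$-Anosov representation is also $P_{\theta\cup(-w_0\theta)}$-Anosov \cite[Lem.\,3.18]{GW}.
We may therefore assume that $P=P_\theta$ with $\theta=-w_0\theta\neq\emptyset$.
Let $\F\simeq G/P$ be the variety of conjugates of $P$. It contains $P^-=P^-_\theta=w_0\cdot P$.
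A pair of points of $\F$ is \emph{transverse} if it lies in the $G$-orbit of $(P,P^-)$. This relation is symmetric, and the points transverse to $P^-$ form the open cell $\exp(\uu^-_\theta)\cdot P\simeq\uu_\theta^-$.

Define $H\in\aaa$ by $\langle\alpha,H\rangle=1$ for $\alpha\in\theta$ and $\langle\alpha,H\rangle=0$ for $\alpha\in\Delta\smallsetminus\theta$.
Then $H\neq0$, $w_0H=-H$, and $P=Z_G(H)\exp(\uu_\theta)$.

\subsection{Anosov representations}

Let $\Gamma$ be a word hyperbolic group, with word length $|\cdot|$ and Gromov compactification $\oG=\Gamma\cup\dG$.
We need only the standard description of the boundary map of an Anosov representation, called asymptotic embeddedness in \cite{KLP17}.

\begin{fact}[{\cite[Th.\,1.1 \& \S\,5]{KLP17}, \cite[Th.\,1.3 \& \S\,5]{GGKW}}]\label{fact:anosov}
If $\rho:\Gamma\to G$ is $P$-Anosov, then there is a continuous $\rho$-equivariant map $\xi:\dG\to\F$, sending distinct points to transverse points, with the following property.
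If $\gamma_n\to\eta\in\dG$ and $\rho(\gamma_n)=k_na_n\ell_n\in K\exp(\overline\aaa^+)K$, then $\langle\alpha,\log a_n\rangle\to+\infty$ for all $\alpha\in\theta$, and $k_n\cdot P\to\xi(\eta)$.
\end{fact}

For $z^+,z^-\in\F$, call a sequence $(g_n)$ in $G$ \emph{$(z^+,z^-)$-contracting} if $g_nz_n\to z^+$ whenever $(z_n)$ converges to a point of $\F$ transverse to $z^-$.

\begin{lemma}\label{lem:contract}
If $\gamma_n\to\eta^+\in\dG$ and $\gamma_n^{-1}\to\eta^-\in\dG$, then $(\rho(\gamma_n))$ is $(\xi(\eta^+),\xi(\eta^-))$-contracting.
\end{lemma}

\begin{proof}
Arguing along subsequences, we may assume that $k_n\to k$ and $\ell_n\to\ell$.
Fact~\ref{fact:anosov}, applied to $\gamma_n$ and to $\gamma_n^{-1}$, gives $\xi(\eta^+)=k\cdot P$ and $\xi(\eta^-)=\ell^{-1}\cdot P^-$.
If $\lim z_n$ is transverse to $\xi(\eta^-)$, then $(\ell_nz_n)$ converges in $\exp(\uu_\theta^-)\cdot P$.
Since $\mathrm{Ad}(a_n)\to0$ on $\uu_\theta^-$, we get $a_n\ell_nz_n\to P$, whence $\rho(\gamma_n)z_n\to k\cdot P$.
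\end{proof}

\subsection{The maximal Satake compactification}\label{sec:satake}

Let $(\tau,V)$ be a real representation of $G$, with a Euclidean structure for which $K$ acts orthogonally and $\mathfrak p$ symmetrically.
Set
\[
\oX_\tau=\overline{\{[\tau(g)\tau(g)^*]\mid g\in G\}}\subset\PP(\mathrm{End}(V)),
\]
with the action $g\cdot[S]=[\tau(g)S\tau(g)^*]$.
A point $x=[S]$ has a nonzero \emph{image} $\im x=S(V)$, and $\im(g\cdot x)=\tau(g)\im x$.

\begin{fact}[{\cite{Sat,Osh}, see \cite[Part I]{BJ}}]\label{fact:satake}
If $V$ is absolutely irreducible under $G_0$ and its highest restricted weight is regular, then $\oX_\tau$ is a compactification $\oX$ of $X$ which does not depend on $\tau$, the \emph{maximal Satake compactification}.
It is a compact manifold with corners, with interior $X$, on which $G$ acts by diffeomorphisms.
\end{fact}

\section{A criterion for proper and cocompact actions}\label{sec:criterion}

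No Lie group is involved in this section.

\begin{proposition}\label{prop:criterion}
Let a word hyperbolic group $\Gamma$ act by homeomorphisms on a compact metrizable space $Z$.
Let $(E_\eta)_{\eta\in\dG}$ be subsets of $Z$ with $\gamma E_\eta=E_{\gamma\eta}$, and suppose that:
\begin{enumerate}
\item[(a)] the set $R=\{(x,\eta)\mid x\in E_\eta\}$ is closed in $Z\times\dG$;
\item[(b)] the sets $E_\eta$ are pairwise disjoint;
\item[(c)] if $\gamma_n^{\pm1}\to\eta^\pm\in\dG$, and if $x_n\to x$ and $\gamma_nx_n\to x'$ in $Z$, then $x\in E_{\eta^-}$ or $x'\in E_{\eta^+}$.
\end{enumerate}
Then $\Omega=Z\smallsetminus\bigcup_\eta E_\eta$ is open, and $\Gamma$ acts on it properly discontinuously and cocompactly.
\end{proposition}

\subsection{Proper discontinuity}
The complement of $\Omega$ is the projection of the compact set $R$, so $\Omega$ is open.
If a compact subset of $\Omega$ met its translates by infinitely many elements of $\Gamma$, we could extract sequences as in (c) with $x,x'\in\Omega$, which is impossible.

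\subsection{Compactness}
Let $T\subset\oG\times\dG$ be the set of pairs $(\zeta,\eta)$ joined by a geodesic ray or line of the Cayley graph passing through $e$.
It is compact by the Arzel\`a--Ascoli theorem, and $\zeta\neq\eta$ for all such pairs.
By (a) and (b), the set
\[
C=(Z\times\{e\})\cup\bigcup_{(\zeta,\eta)\in T}E_\eta\times\{\zeta\}\ \subset\ Z\times\oG
\]
is compact and disjoint from $R$.
Choose an open set $U\supset C$ of $Z\times\oG$ with $\overline U\cap R=\emptyset$.
For $x\in\Omega$, let
\[
S(x)=\{\gamma\in\Gamma\mid(\gamma x,\gamma)\in U\}.
\]
This set contains $e$.
It is finite: otherwise, by (c) with $x_n=x$, the pairs $(\gamma x,\gamma)\in U$ would accumulate at a point of $R$.
Choose $\gamma_x\in S(x)$ of \emph{maximal} word length.
The set $\{\gamma_xx\mid x\in\Omega\}$ meets every orbit in $\Omega$, so it is enough to show that its closure in $Z$ is contained in $\Omega$.

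Suppose not. Then there are $x_n\in\Omega$ such that, with $\gamma_n=\gamma_{x_n}$,
\[
(\gamma_nx_n,\gamma_n)\longrightarrow(x',\zeta)\in\overline U,\qquad\text{where }x'\in E_\eta\text{ for some }\eta\in\dG.
\]
Since $\overline U\cap R=\emptyset$, we have $\zeta\neq\eta$, and so there is a geodesic from $\zeta$ to $\eta$.
For any vertex $g$ on it, $(g^{-1}\zeta,g^{-1}\eta)\in T$, hence $(g^{-1}x',g^{-1}\zeta)\in C\subset U$.
Thus $g^{-1}\gamma_n\in S(x_n)$ for all large $n$.
Maximality gives $|g^{-1}\gamma_n|\leq|\gamma_n|$, or in terms of the Gromov product,
\[
(g\,|\,\gamma_n)_e=\tfrac12\bigl(|g|+|\gamma_n|-|g^{-1}\gamma_n|\bigr)\geq\tfrac12|g|\qquad\text{for all large }n.
\]
Take vertices $g_m\to\eta$ on the geodesic, and then $n_m\to\infty$ such that $(g_m\,|\,\gamma_{n_m})_e\geq\frac12|g_m|$.
These products tend to infinity, so $\gamma_{n_m}\to\eta$.
This contradicts $\zeta\neq\eta$ and proves Proposition~\ref{prop:criterion}.\qed

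\begin{remark}
Ha\"issinsky and Tukia asked whether a convergence action of a hyperbolic group on a compact metrizable space $Z$, containing an equivariant copy of $\dG$, is cocompact on $Z\smallsetminus\dG$.
In \cite{KL} this is proved when $\Gamma$ is virtually torsion-free and $Z\smallsetminus\dG$ has finitely many path components.
Proposition~\ref{prop:criterion}, with $E_\eta=\{\eta\}$, proves it for every nonelementary $\Gamma$.
Indeed, if $\gamma_n^{\pm1}\to\eta^\pm$, then restricting to the infinite set $\dG$ shows that any collapsing subsequence has attracting point $\eta^+$ and repelling point $\eta^-$, which gives (c).
\end{remark}

\section{Compactifying the locally symmetric space}\label{sec:compactify}

\subsection{A generic representation}\label{sec:rep}

For $\alpha\in\Delta$, let $d_\alpha=\dim\uu_{\{\alpha\}}$.
The line $\bigwedge^{d_\alpha}\uu_{\{\alpha\}}\subset\bigwedge^{d_\alpha}\g$ is $B$-invariant, and its weight $\omega_\alpha\in\aaa^*$ is a positive multiple of the fundamental weight of $\alpha$.
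The $\omega_\alpha$ form a basis of $\aaa^*$.
By avoiding finitely many hyperplanes, we can thus find integers $n_\alpha>0$ such that $\lambda=\sum n_\alpha\omega_\alpha$ satisfies
\begin{equation}\label{eq:generic}
\langle w\lambda,H\rangle\neq0\qquad\text{for all }w\in W.
\end{equation}
Let $v_0$ span the line $\bigotimes_\alpha(\bigwedge^{d_\alpha}\uu_{\{\alpha\}})^{\otimes n_\alpha}$ of $\bigotimes_\alpha(\bigwedge^{d_\alpha}\g)^{\otimes n_\alpha}$, and let $V$ be the span of $G_0v_0$.
Since $B$ preserves $\RR v_0$ and $G=G_0B$, this is a representation $(\tau,V)$ of $G$.
It is generated by a highest weight vector, hence absolutely irreducible under $G_0$, and its highest restricted weight $\lambda$ is regular.
Therefore $\oX_\tau=\oX$.
We denote by $Y\subset\PP(V)$ the compact orbit $G\cdot\RR v_0=K\cdot\RR v_0$.

Let $V^+$ (resp.\ $V^-$) be the sum of the eigenspaces of $H$ in $V$ with positive (resp.\ negative) eigenvalue.
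Then $w_0V^+=V^-$, and $P=Z_G(H)\exp(\uu_\theta)$ preserves $V^+$.
We may therefore set
\[
V_z=gV^+\qquad\text{for }z=g\cdot P\in\F.
\]
This subspace depends continuously and equivariantly on $z$, and $V_{P^-}=V^-$.
Here is the precise form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:precise}
Let $\rho:\Gamma\to G$ be $P$-Anosov, with boundary map $\xi$. Then
\[
\Omega=\{x\in\oX\mid\im x\not\subset V_{\xi(\eta)}\text{ for all }\eta\in\dG\}
\]
is an open set containing $X$, on which $\Gamma$ acts properly discontinuously and cocompactly via $\rho$.
\end{theorem}

\subsection{Dynamics on the flag variety}

\begin{lemma}\label{lem:half}
Let $z\in\F$.
\begin{enumerate}
\item If $z'\in\F$ is transverse to $z$, then $V_z\cap V_{z'}=\{0\}$.
\item If a line $y\in Y$ is not contained in $V_z$, then it is contained in $V_{z'}$ for some $z'$ transverse to $z$.
\end{enumerate}
\end{lemma}

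\begin{proof}
Assertion (1) holds because $V^+\cap V^-=\{0\}$.
For (2) we may assume that $z=P$.
By the Bruhat decomposition, $y=bw\cdot\RR v_0$ with $b\in B\subset P$ and $w\in W$.
Now $H$ acts on $w\cdot\RR v_0$ by the scalar $\langle w\lambda,H\rangle$.
This scalar is not positive, since $y\not\subset V^+=bV^+$, so it is negative by \eqref{eq:generic}.
Hence $y\subset bV^-$, and we take $z'=b\cdot P^-$.
\end{proof}

\begin{lemma}\label{lem:flag}
Let $(g_n)$ be $(z^+,z^-)$-contracting.
If $y_n\to y$ and $g_ny_n\to y'$ in $Y$, then $y\subset V_{z^-}$ or $y'\subset V_{z^+}$.
\end{lemma}

\begin{proof}
If $y\not\subset V_{z^-}$, then $y\subset V_z$ for some $z$ transverse to $z^-$, by Lemma~\ref{lem:half}.
As $Y$ is a $K$-orbit, we can write $y_n=k_ny$ with $k_n\to e$ in $K$.
Then $g_ny_n\subset V_{g_nk_nz}$ and $g_nk_nz\to z^+$, so that $y'\subset V_{z^+}$.
\end{proof}

\subsection{Dynamics on the Satake compactification}

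\begin{lemma}\label{lem:satake}
Let $(g_n)$ be $(z^+,z^-)$-contracting.
If $x_n\to x$ and $g_nx_n\to x'$ in $\oX$, then $\im x\subset V_{z^-}$ or $\im x'\subset V_{z^+}$.
\end{lemma}

\begin{proof}
Let $\mathcal A\subset\mathrm{End}(V)$ be the closure of $\{\tau(g)/\|\tau(g)\|\mid g\in G\}$.
It is compact, so $A\mapsto[AA^*]$ maps it onto $\oX$; note that $\im AA^*=\im A$.
Since $Y$ is closed and $G$-invariant, each $A\in\mathcal A$ sends each line of $Y$ either to $\{0\}$ or to a line of $Y$.

Write $x_n=[A_nA_n^*]$ with $A_n\in\mathcal A$, and set $A_n'=\tau(g_n)A_n/\|\tau(g_n)A_n\|$, which also lies in $\mathcal A$.
After extraction, $A_n\to A$ and $A'_n\to A'$, and then $x=[AA^*]$ and $x'=[A'A'^*]$.
We claim that for every $v\in G_0v_0$,
\begin{equation}\label{eq:alt}
Av\in V_{z^-}\quad\text{or}\quad A'v\in V_{z^+}.
\end{equation}
This is clear if $Av=0$ or $A'v=0$.
Otherwise it is Lemma~\ref{lem:flag} for the lines $y_n=\RR A_nv$, since $y_n\to\RR Av$ and $g_ny_n=\RR A_n'v\to\RR A'v$.

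Suppose that the subspaces $A^{-1}(V_{z^-})$ and $A'^{-1}(V_{z^+})$ are both proper, and choose nonzero linear forms $f$ and $f'$ on $V$ vanishing on the first and the second respectively.
The functions $g\mapsto f(gv_0)$ and $g\mapsto f'(gv_0)$ are analytic on the connected group $G_0$, and their product is zero by \eqref{eq:alt}.
Hence one of them vanishes identically, which is absurd since $G_0v_0$ spans $V$.
Thus $\im A\subset V_{z^-}$ or $\im A'\subset V_{z^+}$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:precise} and \ref{thm:main}}

We apply Proposition~\ref{prop:criterion} to $Z=\oX$ and to the equivariant family
\[
E_\eta=\{x\in\oX\mid\im x\subset V_{\xi(\eta)}\}.
\]
Condition (a) follows from the continuity of $\eta\mapsto V_{\xi(\eta)}$.
Condition (b) follows from the transversality of $\xi$ and Lemma~\ref{lem:half}(1), since $\im x\neq\{0\}$.
Condition (c) follows from Lemmas \ref{lem:contract} and~\ref{lem:satake}.
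Finally, $X\subset\Omega$ because points of $X$ have image $V$, whereas $V^+\neq V$.
This proves Theorem~\ref{thm:precise}.

By Fact~\ref{fact:satake}, the open set $\Omega$ is a manifold with corners, with interior $X$, on which $\Gamma$ acts by diffeomorphisms.
So $\rho(\Gamma)\backslash\Omega$ is a compact orbifold with corners, locally modeled on $\oX$, with interior $\rho(\Gamma)\backslash X$.
This proves Theorem~\ref{thm:main}.\qed

\subsection{Topological tameness}\label{sec:tame}

If $\Gamma$ is torsion-free, its proper action on $\Omega$ is free, and $\rho(\Gamma)\backslash\Omega$ is a compact manifold with corners.
As an orthant is homeomorphic to a half-space, it is a topological manifold with boundary, with the same interior.
This proves Corollary~\ref{cor:tame}.\qed

\appendix

\section{Groups which permute the simple roots}\label{app}

We now drop the convention \eqref{eq:inner}, which fails for instance for $\mathrm O(p,p)$.
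The finite group $W=N_K(\aaa)/Z_K(\aaa)$ may then contain diagram automorphisms.
In accordance with \cite[Cor.\,1.3]{GW}, call $\rho$ Anosov if its restriction $\rho_0:\rho^{-1}(G_0)\to G_0$ is.
The \emph{generalized Satake compactifications} of \cite{GKW} are the compactifications $\oX_\sigma$ of Section~\ref{sec:satake}, with $\sigma$ not necessarily irreducible.

\begin{proposition}
Without \eqref{eq:inner}, Theorem~\ref{thm:main} holds with a generalized Satake compactification as local model, and Corollary~\ref{cor:tame} holds unchanged.
\end{proposition}

\begin{proof}
\emph{The domain.}
Replace $G$ by $\rho(\Gamma)G_0$.
The largest set $\theta$ for which $\rho_0$ is $P_\theta$-Anosov is then invariant under the permutations of $\Delta$ induced by $G$.
Let $\iota_\theta$ be the representation of $G$ generated by the line $\bigwedge^{\dim\uu_\theta}\uu_\theta$, and define $\iota_\Delta$ likewise.
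Both are absolutely irreducible under $G_0$, and $\oX_{\iota_\Delta}=\oX$.
By \cite[Prop.\,4.3 \& Cor.\,1.3]{GW}, the representation $\iota_\theta\circ\rho$ is Anosov with respect to the stabilizer of a line.
It takes values in a group $\mathrm{SL}^\pm_d(\RR)$, which satisfies \eqref{eq:inner}.
Theorem~\ref{thm:precise} provides a representation $\tau'$ of this group and a domain $\Omega'\subset\oX_{\tau'}$.

Let $\sigma_0=(\tau'\circ\iota_\theta)\otimes\iota_\Delta$ and $Z=\oX_{\sigma_0\otimes\sigma_1}$, where $\sigma_1$ is chosen below.
By the Segre embedding, $Z$ is the closure of $X$ in $\oX_{\tau'}\times\oX\times\oX_{\sigma_1}$.
As $Z$ is compact, $\Gamma$ acts properly discontinuously and cocompactly on the preimage of $\Omega'$ in $Z$, which is open and contains $X$.
It remains to choose $\sigma_1$ so that $Z$ is a manifold with corners on which $G$ acts smoothly; tameness then follows as in Section~\ref{sec:tame}.

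\emph{Choice of $\sigma_1$.}
Let $\Phi(\sigma)$ be the normal fan, in $\aaa$, of the convex hull of the weights of $\sigma$.
Tensor products give common refinements, so $\Phi(\sigma_0)$ refines the fan $\Phi(\iota_\Delta)$ of Weyl chambers.
Let $\Phi$ be the barycentric subdivision of $\Phi(\sigma_0)$ with respect to the lattice dual to the root lattice.
It is simplicial and $W$-invariant. Being obtained by star subdivisions, it is the normal fan of a rational polytope \cite[\S\,11.1]{CLS}.
After taking the Minkowski sum of its $W$-translates and dilating, this polytope is $W$-invariant, with dominant vertices in $\sum\NN\omega_\alpha$.
Take the sum of the representations of $G_0$ with these highest weights, built as in Section~\ref{sec:rep}, and let $\sigma_1$ be the induced representation of $G$.
Then $\Phi(\sigma_0\otimes\sigma_1)=\Phi$.

\emph{Corners.}
Let $N^-=\exp(\uu_\Delta^-)$.
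The smooth structure of $\oX$ is defined by the translates of an $N^-$-equivariant chart $O\simeq N^-\times[0,\infty)^\Delta$, in which the point $u\exp(h)K$, for $h\in\aaa$, has coordinates $u$ and $t_\alpha=e^{-\langle\alpha,h\rangle}$ \cite{Osh,BJ}.
By equivariance and density of $X$, the preimage of $O$ in $Z$ is $N^-\times D$, where $D$ is the closure of $\exp(\aaa)K$ in this preimage.
The closure of $\exp(\aaa)K$ in all of $Z$ is the nonnegative part of the toric variety of $\Phi$ \cite[\S\,12.2]{CLS}, and $D$ is its open subset corresponding to the cones contained in $\overline\aaa^+$.

Thus $D$ is covered by one chart $[0,\infty)^r$, $r=\dim\aaa$, for each maximal cone in $\overline\aaa^+$.
If the cone has primitive generators $e_1,\dots,e_r$, the coordinates of $h=\sum h_je_j$ are $s_j=e^{-h_j}$.
On the overlap of two charts, the coordinate of a common ray is multiplied by a product of powers of nonvanishing coordinates, and the remaining coordinates are such products. Hence the transitions are smooth.
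The functions $t_\alpha=\prod_js_j^{\langle\alpha,e_j\rangle}$ are smooth too.
An element of $G_0$ preserves each boundary hypersurface of $\oX$, so it locally multiplies each $t_\alpha$, and therefore each $s_j$, by a positive smooth function of $(u,t)$.
An element of $N_K(\aaa)$ preserving $\Delta$ acts by an automorphism on $N^-$ and permutes the charts of $D$.
These two kinds of elements generate $G$, so the $G$-translates of our charts form the required atlas.
\end{proof}

\end{document}
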